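\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\uxa}{(\underline{X},\underline{A})}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title[Polyhedral products and simplicial inclusions]
{Simplicial inclusions for which the map of polyhedral products splits after looping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion $K\to K'$ of simplicial complexes on the same vertex set gives a map of polyhedral products $f\colon\uxa^{K}\to\uxa^{K'}$. Panov and Theriault proved that $\Omega f$ has a right homotopy inverse if $K'$ is flag. We give a necessary and sufficient condition, valid for all $K$, $K'$ and $\uxa$: finitely many explicit maps, built from complements of diagonal arrangements, must have right homotopy inverses after one suspension. It follows that the inverse exists for all pairs as soon as it exists for real moment-angle complexes. We make the condition combinatorial for large families of complexes, and show that in general it is neither homological nor stable.
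\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper determines which inclusions of simplicial complexes induce maps of polyhedral products that have a right homotopy inverse after looping. Such an inverse makes one loop space a factor of the other, so the homotopy groups of a complicated polyhedral product can be found as summands in those of a simpler one.

Let $K$ be a simplicial complex on the vertex set $[m]=\{1,\ldots,m\}$, so that every singleton is a face. Let $\uxa=\{(X_i,A_i)\}_{i=1}^m$ be a sequence of pointed $CW$-pairs. The \emph{polyhedral product} is
\[
 \uxa^{K}=\Bigl\{x\in\prod_{i=1}^m X_i\ \Big|\ \{i\mid x_i\notin A_i\}\in K\Bigr\}.
\]
The pairs $(D^2,S^1)$, $(D^1,S^0)$ and $(\mathbb{C}P^\infty,\ast)$ give the moment-angle complex $\Z_K$, the real moment-angle complex $\R_K$ and the Davis--Januszkiewicz space $DJ(K)$. If $K'\supseteq K$ is a second complex on $[m]$, there is an inclusion
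\[
 f\colon\uxa^{K}\longrightarrow\uxa^{K'}.
\]

A \emph{missing face} of a complex is a minimal non-face, and a complex is \emph{flag} if all its missing faces have two vertices. The main theorem of Panov and Theriault~\cite[Theorem~1.1]{PT} amounts to the statement that $\Omega f$ has a right homotopy inverse whenever $K'$ is flag. Panov, Theriault and Vylegzhanin~\cite{PTV} proved a converse for Davis--Januszkiewicz spaces when $K$ consists of $m$ disjoint points. Outside the flag case, loop spaces of polyhedral products have been decomposed for skeleta of flag complexes and for two-dimensional complexes by Stanton~\cite{S1,S2}, and away from finitely many primes by Stanton and Vylegzhanin~\cite{SV1}. In~\cite{S2,SV2} their study is reduced to that of the full subcomplexes with complete $1$-skeleton. These results do not decide when $\Omega f$ has a right homotopy inverse.

To state the answer we need some notation. For $I\subseteq[m]$ let $K_I$ be the full subcomplex of $K$ on $I$, and let
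\[
 D(K_I)=\bigl\{t\in\mathbb{R}^I\ \big|\ \{i\in I\mid t_i=x\}\in K\text{ for every }x\in\mathbb{R}\bigr\}.
\]
This is the complement of the diagonal arrangement associated with $K_I$. It has the homotopy type of an explicit subcomplex of a permutohedron. Let $Y_i$ be the homotopy fibre of $A_i\to X_i$, put $Y^{\wedge I}=\bigwedge_{i\in I}Y_i$, and let
\[
 d_I\colon D(K_I)_+\wedge Y^{\wedge I}\longrightarrow D(K'_I)_+\wedge Y^{\wedge I}
\]
be the inclusion. A nonempty set $I$ is a \emph{clique} of $K'$ if any two of its elements span an edge. Call a clique \emph{irreducible} if $|I|\ge2$ and $K'_I$ is not the join $K'_{I_1}\ast K'_{I_2}$ for any partition of $I$ into nonempty sets $I_1$ and $I_2$.

\begin{theorem}
\label{main}
Let $K\subseteq K'$ be simplicial complexes on the vertex set $[m]$, let $\uxa$ be any sequence of pointed $CW$-pairs, and let $f\colon\uxa^{K}\to\uxa^{K'}$ be the induced map. The following are equivalent:
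\begin{itemize}
\item[(a)] $\Omega f$ has a right homotopy inverse;
\item[(b)] $\Sigma d_I$ has a right homotopy inverse for every nonempty $I\subseteq[m]$;
\item[(c)] $\Sigma d_I$ has a right homotopy inverse for every irreducible clique $I$ of $K'$.
\end{itemize}
\end{theorem}

There is no connectivity or finiteness hypothesis on the pairs, and no localisation. A flag complex has no irreducible cliques, so in that case (c) is vacuous and the theorem of Panov and Theriault is recovered. Every other complex has an irreducible clique, namely a missing face with at least three vertices.

In Section~\ref{sec:refinements} we deduce that $\Omega f$ has a right homotopy inverse for all pairs if and only if $\Omega\R_K\to\Omega\R_{K'}$ has one, while for moment-angle complexes the condition is a stable one. We then obtain two easily checked extensions of the flag case. The first replaces the vertex set of a flag complex by a suitable skeleton of an arbitrary complex. The second is a purely combinatorial classification for a family of targets $K'$ that includes all graphs and all skeleta of flag complexes.

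One might hope that surjectivity on loop homology is always sufficient, or at least that the moment-angle complex controls all other polyhedral products. Section~\ref{sec:obstructions} disproves both statements. For every $\xi\in\pi_b(S^a)$ with $b>a\ge2$ we construct an inclusion that is surjective on the loop homology of moment-angle complexes, splits for moment-angle complexes exactly when $\xi$ is stably trivial, and splits for all pairs exactly when $\Sigma^2\xi=0$.

The link between these loop spaces and diagonal arrangements was established by Dobrinskaya~\cite{Do}. She introduced the configuration spaces and permutohedral cells used below, and proved a stable splitting of $\Omega(\underline{\Sigma Y},\underline{\ast})^K$. The proof of Theorem~\ref{main} needs a splitting that holds after a single suspension, is natural in $K$, and allows arbitrary pairs. We obtain it from an open cover of a path space in Section~\ref{sec:proof}. It has infinitely many summands, and the combinatorics in Section~\ref{sec:combinatorics} shows that finitely many of them control the rest.

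\section{Combinatorial preparation}
\label{sec:combinatorics}

Let $N$ be a nonempty finite totally ordered set. The total order is used only to single out an element $\min B$ in each nonempty subset $B$. Let $\prec$ be a strict partial order on $N$, unrelated to the total order.

An ordered partition $(\sigma_1|\cdots|\sigma_r)$ of $N$ \emph{respects} $\prec$ if, whenever $a\prec b$, the block containing $a$ comes strictly before the block containing $b$. Following~\cite{DKR}, an unordered partition is \emph{transverse} to $\prec$ if its blocks can be ordered so as to respect $\prec$. Any refinement of a transverse partition is transverse.

A \emph{word} on a set is a list of all its elements without repetition. Let $\mathcal{L}(\prec)$ be the set of words on $N$ in which $a$ precedes $b$ whenever $a\prec b$. A \emph{system} $w$ of \emph{shape} $\pi$ consists of a partition $\pi$ of $N$ and a word $w_B$ on each block $B\in\pi$. It is \emph{standard} if each $w_B$ begins with $\min B$. For a word $x$ on $N$, put $\chi_w(x)=1$ if every $w_B$ is a subsequence of $x$, and $\chi_w(x)=0$ otherwise.

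The next lemma is a variant of Dorpalen-Barry's basis for the Varchenko--Gel'fand ring of a cone~\cite{DB}. The count of linear extensions that it implies is in~\cite{DKR}.

\begin{lemma}
\label{basis}
The functions $\chi_w$, where $w$ is standard and has shape transverse to $\prec$, restrict to a $\mathbb{Z}$-basis for the group of functions $\mathcal{L}(\prec)\to\mathbb{Z}$.
\end{lemma}

\begin{proof}
First consider functions on the set of all words on $N$. Let $\F_\pi$ be the span of the $\chi_w$ of shape $\pi$. It consists of the functions that depend only on the words induced on the blocks of $\pi$. Let $\F_{<\pi}$ be the sum of the $\F_{\pi'}$ with $\pi'$ strictly finer than $\pi$. We claim that
\begin{itemize}
\item[$(\ast)$] for any choice of an element $b_B$ in each block $B\in\pi$, the group $\F_\pi$ is spanned modulo $\F_{<\pi}$ by those $\chi_w$ for which each $w_B$ begins with $b_B$.
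\end{itemize}
Indeed, suppose that $w_B=u\,b_B\,v$ with $u$ nonempty. Cutting $w_B$ into the words $u$ and $b_Bv$ gives a system of finer shape, whose function is a sum over the shuffles of these two words. One term is $\chi_w$, and in all the others $b_B$ occurs earlier. Induction on the position of $b_B$ proves $(\ast)$.

Taking $b_B=\min B$ shows that $\F_\pi$ is spanned by the standard $\chi_w$ whose shapes refine $\pi$. Standard systems correspond to permutations written in cycle notation, so there are $|N|!$ of them. Hence the standard $\chi_w$ form a basis for the functions on all words.

Suppose that $\pi$ is not transverse. Then there are distinct blocks $B_1,\ldots,B_k$, with $k\ge1$, and elements $a_j,b_j\in B_j$ such that $a_j\prec b_{j+1}$ for all $j$ modulo $k$. Suppose that each $w_{B_j}$ begins with $b_j$. In a word $x\in\mathcal{L}(\prec)$ with $\chi_w(x)=1$, each $b_j$ would strictly precede $b_{j+1}$, which is impossible. So by $(\ast)$, the groups $\F_\pi$ and $\F_{<\pi}$ have the same restriction to $\mathcal{L}(\prec)$. Induction on $\pi$ now shows that the functions in the statement span.

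Finally, suppose that they satisfy a nontrivial relation $\sum c_w\chi_w=0$ on $\mathcal{L}(\prec)$. Let $\pi$ be a shape that occurs in the relation and refines no other shape that occurs. Order its blocks so as to respect $\prec$. For any word $x$ on $N$, let $\kappa(x)\in\mathcal{L}(\prec)$ be the concatenation, in this order, of the words that $x$ induces on the blocks. If $w$ has shape $\pi$ then $\chi_w\circ\kappa=\chi_w$. If $w$ has another shape $\pi'$ occurring in the relation, then $\chi_w\circ\kappa\in\F_{\pi''}$, where $\pi''$ is the common refinement of $\pi$ and $\pi'$. This is strictly finer than $\pi$. So a nontrivial combination of standard functions of shape $\pi$ lies in $\F_{<\pi}$, contradicting the linear independence of the standard functions on all words.
\end{proof}

Write $F\le F'$ if the ordered partition $F'$ is obtained from $F$ by merging consecutive blocks. This is the face poset of the permutohedron on $N$. The face $(\sigma_1|\cdots|\sigma_r)$ is the product of the permutohedra on its blocks, and has dimension $|N|-r$.

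Let $K$ be a simplicial complex on the vertex set $N$. The faces that respect $\prec$ and have all their blocks in $K$ form a subcomplex $\Pi(K,\prec)$, which we identify with the order complex of its face poset. Write $\Pi(K)$ if $\prec$ is the empty relation. The faces with $\min N\notin\sigma_1$ form a subcomplex of $\Pi(K)$. Let $W(K)$ be obtained from $\Pi(K)_+$ by collapsing this subcomplex to the basepoint. In particular, $W(K)=S^0$ if $|N|=1$.

Intersecting all blocks with a nonempty subset $B$ and discarding empty intersections is order-preserving, so it defines a map $\Pi(K,\prec)\to\Pi(K_B)$. For each partition $\pi$ of $N$ these maps combine to give
\[
 h_\pi\colon\Pi(K,\prec)_+\longrightarrow\Bigl(\prod_{B\in\pi}\Pi(K_B)\Bigr)_+\longrightarrow\bigwedge_{B\in\pi}W(K_B).
\]
The maps $h_\pi$ commute with inclusions $K\subseteq K'$.

\begin{proposition}
\label{cells}
The maps $h_\pi$, for $\pi$ transverse to $\prec$, induce an isomorphism
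\[
 H_*(\Pi(K,\prec);\mathbb{Z})\longrightarrow\bigoplus_{\pi}\widetilde H_*\Bigl(\bigwedge_{B\in\pi}W(K_B);\mathbb{Z}\Bigr).
\]
\end{proposition}

\begin{proof}
We show that they induce an isomorphism of cellular chain complexes. Apart from basepoints, every cell on either side has an underlying unordered partition $\rho$ of $N$, which is transverse and has its blocks in $K$. The cell is the product of the permutohedra on the blocks of $\rho$. Fix an orientation of this product for each $\rho$.

Consider a cell of $\Pi(K,\prec)$ with underlying partition $\rho$. If $\rho$ does not refine $\pi$, it is sent into a cell of $\prod_B\Pi(K_B)$ of smaller dimension. If $\rho$ refines $\pi$, it is sent by the identity map onto a cell with the same underlying partition. So $h_\pi$ is cellular, and the map of chain groups is a direct sum of maps indexed by $\rho$.

Fix $\rho$ and regard it as a set of blocks. It is totally ordered by the minima of the blocks, and $\prec$ generates a strict partial order $\prec_\rho$ on it. The cells on the left correspond to words $x\in\mathcal{L}(\prec_\rho)$. The cells on the right correspond to standard systems $w$ on $\rho$ with shape transverse to $\prec_\rho$. The matrix of the map is $(\chi_w(x))$, which is invertible over $\mathbb{Z}$ by Lemma~\ref{basis}.
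\end{proof}

Proposition~\ref{cells} is a form of the Goresky--MacPherson formula~\cite{GM} for a diagonal arrangement inside a convex cone. What matters here is that the isomorphism is induced by natural maps of spaces.

\section{Homotopy theoretic preparation}
\label{sec:htpy}

We pass freely between spaces and simplicial sets. A space is replaced by its singular set before it is suspended or smashed, and weak equivalences are treated as homotopy equivalences. Nothing is lost, since the spaces in Theorem~\ref{main} have the homotopy types of $CW$-complexes. Homology is integral unless stated otherwise.

\subsection{Maps that split after one suspension}
Call a pointed map $b$ \emph{$\Sigma$-split} if $\Sigma b$ has a right homotopy inverse. Some care is needed with this notion because our spaces are often disconnected. The first lemma is a standard use of the Dold--Kan idempotent; compare~\cite{ABBCG}.

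\begin{lemma}
\label{idempotents}
Let $r_1,\ldots,r_k$ be idempotent self-maps of a pointed simplicial set $T$, with images $T_1,\ldots,T_k$. Suppose that $r_j(T_i)\subseteq T_i$ for $i<j$, and let $q\colon T\to\overline T=T/\bigcup_jT_j$ be the quotient map.
\begin{itemize}
\item[(a)] The operator $e=(1-r_1)\cdots(1-r_k)$ on the reduced chains of $T$ factors as $e=\bar e\circ q$.
\item[(b)] The map $\Sigma q$ has a right homotopy inverse $s$ that induces $\bar e_*$ in homology. Up to homotopy, $s$ is natural for maps commuting with the $r_j$.
\item[(c)] If $k=1$ then $\Sigma q+\Sigma r_1\colon\Sigma T\to\Sigma\overline T\vee\Sigma T_1$ is a homotopy equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
The chains of $T_i$ are preserved by $1-r_j$ for $j>i$ and are annihilated by $1-r_i$. This proves (a).

Let $k=1$. Since $T_1$ is a retract of $T$, the sequence of groups
\[
 1\longrightarrow[\Sigma\overline T,Z]\longrightarrow[\Sigma T,Z]\longrightarrow[\Sigma T_1,Z]\longrightarrow1
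\]
is split exact for every $Z$. So $\Sigma q+\Sigma r_1$ induces a bijection on $[-,Z]$ for every $Z$, which proves (c). Let $s$ be the restriction of its inverse to $\Sigma\overline T$. Then $s$ is natural, $\Sigma q\circ s\simeq1$ and $\Sigma r_1\circ s\simeq\ast$. It follows that $s_*q_*=1-r_{1*}$.

For general $k$, the map $r_j$ induces an idempotent on $T/(T_1\cup\cdots\cup T_{j-1})$. Apply the case $k=1$ to each of these, and let $s$ be the composite of the resulting right inverses. Then $s_*q_*=e_*=\bar e_*q_*$, and $q_*$ is onto. This proves (b).
\end{proof}

For pointed maps $b\colon T\to T'$ and $c\colon S\to S'$, consider homotopy commutative squares
\begin{equation}
\label{square}
\xymatrix{
 \Sigma T\ar[r]^{u}\ar[d]_{\Sigma b}&\Sigma S\ar[d]^{\Sigma c}\\
 \Sigma T'\ar[r]^{u'}&\Sigma S'}
\end{equation}
in which $u$ and $u'$ are homology isomorphisms. Let $b\sim c$ be the equivalence relation that these squares generate. It is preserved by wedges and by smashing with a fixed space.

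\begin{lemma}
\label{closure}
The following hold.
\begin{itemize}
\item[(a)] A composite of $\Sigma$-split maps is $\Sigma$-split. If $b\circ c$ is $\Sigma$-split then so is $b$.
\item[(b)] A wedge of maps is $\Sigma$-split if and only if each summand is. A smash product of $\Sigma$-split maps is $\Sigma$-split.
\item[(c)] If $b\sim c$, then $b$ is $\Sigma$-split if and only if $c$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and the assertion about wedges are immediate. For smash products, write $b\wedge c=(b\wedge1)\circ(1\wedge c)$ and use the suspension coordinate for each factor in turn.

For (c), choose a point in each component of $T$, including the basepoint. Sending each component to its chosen point defines an idempotent with image $\pi_0T$ and connected quotient $\overline T$. Do the same for $T'$. After a homotopy, $b$ takes chosen points to chosen points, and so commutes with the idempotents. By Lemma~\ref{idempotents}(c), $\Sigma b$ is the wedge of $\Sigma\bar b\colon\Sigma\overline T\to\Sigma\overline{T'}$ and $\Sigma\pi_0b$. Hence $b$ is $\Sigma$-split if and only if $H_1(\Sigma b)$ is onto and $\bar b$ is $\Sigma$-split. The same applies to $c$.

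Given a square~\eqref{square}, the conditions on $H_1$ agree. Composing $u$ and $u'$ with the inclusions and projections of the first wedge summands gives a square of the same form for $\bar b$ and $\bar c$. Its horizontal maps are homology isomorphisms between simply connected spaces, so they are homotopy equivalences. Thus $\bar b$ is $\Sigma$-split if and only if $\bar c$ is.
\end{proof}

\begin{lemma}
\label{adjoint}
Let $g\colon F\to F'$ be a pointed map and let $Z$ be a pointed space. Then $\Omega g$ has a right homotopy inverse if and only if $(1_Z\times\Omega g)_+$ is $\Sigma$-split.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse, both maps
\[
 (Z\times\Omega F')_+\longrightarrow(\Omega F')_+\longrightarrow\Omega F'
\]
are $\Sigma$-split: the first has a section, and the second is the quotient by the retract $S^0$. Lemma~\ref{closure}(a) then shows that $\Sigma\Omega g$ has a right homotopy inverse $s$. The evaluation maps satisfy $g\circ ev\circ s=ev\circ\Sigma\Omega g\circ s\simeq ev$. So the adjoint of $ev\circ s\colon\Sigma\Omega F'\to F$ is a right homotopy inverse for $\Omega g$.
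\end{proof}

\subsection{Open covers}
We use the following form of the Seifert--van Kampen theorem~\cite[Theorem~A.3.1]{L}.

\begin{lemma}
\label{cover}
Let $U\mapsto Z(U)$ be an order-preserving map from a poset $\U$ to the open subsets of a space $Z$. Suppose that for each $z\in Z$ the poset $\{U\mid z\in Z(U)\}$ has contractible nerve. Then $\hocolim_{\U}Z(U)\to Z$ is a weak equivalence.\qed
\end{lemma}

For a complex $K$ on the vertex set $N$, let $D(K,\prec)$ be the set of $t\in D(K)$ such that $t_a<t_b$ whenever $a\prec b$.

\begin{proposition}
\label{conesplit}
There is an equivalence $D(K,\prec)\simeq\Pi(K,\prec)$, natural in $K$. For $K\subseteq K'$, the inclusion $D(K,\prec)_+\to D(K',\prec)_+$ is related by $\sim$ to the map
\[
 \bigvee_\pi\bigwedge_{B\in\pi}W(K_B)\longrightarrow\bigvee_\pi\bigwedge_{B\in\pi}W(K'_B),
\]
where $\pi$ runs over the partitions transverse to $\prec$.
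\end{proposition}

\begin{proof}
For a face $F$ of $\Pi(K,\prec)$, let $Z(F)$ be the set of $t\in\mathbb{R}^N$ such that $t_a<t_b$ whenever $a$ lies in an earlier block than $b$. This is a nonempty convex open subset of $D(K,\prec)$. For $t\in D(K,\prec)$, the poset of those $F$ with $t\in Z(F)$ has a least element, the ordered partition into level sets of $t$. Lemma~\ref{cover} gives the first assertion. The second follows from Proposition~\ref{cells} by adding the maps $\Sigma h_\pi$ in a fixed order.
\end{proof}

\section{Polyhedral products and the proof of Theorem~\ref{main}}
\label{sec:proof}

In this section \emph{natural} refers to inclusions of complexes on the vertex set $[m]$. Replace $X_i$ by the mapping cylinder $X_i\cup(A_i\times[0,1])$, attached along $A_i\times\{0\}$, and replace $A_i$ by $A_i\times(\frac12,1]$, with basepoint $(\ast,1)$. The projection to the original pair is a homotopy equivalence of pairs, so it induces natural equivalences of polyhedral products. We may therefore assume that $A_i$ is open in $X_i$.

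Let $E_i$ be the contractible space of paths in $X_i$ that end at the basepoint. Then $Y_i$ is the open subspace of paths that begin in $A_i$. Put $F_K=(\underline E,\underline Y)^K$ and
\[
 P_K=\Bigl\{\gamma\colon[0,1]\to F_K\ \Big|\ \gamma(0)\in\prod_{i=1}^mY_i,\ \gamma(1)=\ast\Bigr\}.
\]

\begin{lemma}
\label{reduction}
The map $\Omega f$ has a right homotopy inverse if and only if the inclusion $(P_K)_+\to(P_{K'})_+$ is $\Sigma$-split.
\end{lemma}

\begin{proof}
The space $F_K$ is the pullback of $\prod E_i\to\prod X_i$ to $\uxa^K$, so it is the homotopy fibre of $\uxa^K\to\prod X_i$. As in~\cite{HST}, this fibration splits after looping. Indeed, $\bigvee X_i\subseteq\uxa^K$, and multiplying the looped inclusions of the $X_i$ gives a section. We obtain a natural equivalence
\[
 \Omega\uxa^K\simeq\Bigl(\prod\Omega X_i\Bigr)\times\Omega F_K.
\]

The space $P_K$ is the homotopy fibre of $\prod Y_i\to F_K$. Contracting one coordinate at a time gives a null homotopy of this map that is independent of $K$. So there is also a natural equivalence $P_K\simeq(\prod Y_i)\times\Omega F_K$. Now apply Lemma~\ref{adjoint} to $F_K\to F_{K'}$.
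\end{proof}

We cover $P_K$ according to the times at which the $i$th coordinate of a path may leave $Y_i$. Let $\U_K$ be the poset, under inclusion, of tuples $U=(U_1,\ldots,U_m)$ such that each $U_i\subseteq(0,1)$ is a finite, possibly empty, union of open intervals and
\[
 \{i\mid x\in U_i\}\in K\quad\text{for every }x\in(0,1).
\]
It is closed under intersections. Each set $\pi_0U_i$ is ordered from left to right.

For finite totally ordered sets $S$ and $S'$, let $\Ord(S,S')$ be the set of weakly increasing maps. If $Y$ is a pointed space, then $\phi\in\Ord(S,S')$ induces a map $\phi_*\colon Y^S\to Y^{S'}$ by
\begin{equation}
\label{functor}
 (\phi_*y)_{s'}=y_{\min\{s\,\mid\,\phi(s)\ge s'\}},
\end{equation}
where the right side is the basepoint if there is no such $s$. This makes $S\mapsto Y^S$ a covariant functor.

\begin{lemma}
\label{pathmodel}
There is a natural equivalence $P_K\simeq\hocolim_{U\in\U_K}\prod_{i=1}^mY_i^{\pi_0U_i}$.
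\end{lemma}

\begin{proof}
Let $P_i(U_i)$ be the space of paths in $E_i$ that end at the basepoint and send $[0,1]\setminus U_i$ into $Y_i$. For $U\in\U_K$, the product $P(U)=\prod P_i(U_i)$ is an open subset of $P_K$, and $P(U\cap U')=P(U)\cap P(U')$.

Let $\gamma\in P_K$. The sets $T_i=\gamma_i^{-1}(E_i\setminus Y_i)$ are compact subsets of $(0,1)$, and $\bigcap_{i\in\tau}T_i=\varnothing$ for every $\tau\notin K$. For small $\varepsilon$, their open $\varepsilon$-neighbourhoods therefore form a tuple $U\in\U_K$ with $\gamma\in P(U)$. The poset of all $U$ with $\gamma\in P(U)$ is thus nonempty and closed under intersections, so its nerve is contractible. By Lemma~\ref{cover}, $P_K\simeq\hocolim P(U)$.

Now consider the maps
\[
 P_i(U_i)\longrightarrow\mathrm{Map}_*([0,1]\setminus U_i,Y_i)\longleftarrow Y_i^{\pi_0U_i},
\]
where $1$ is the basepoint of $[0,1]\setminus U_i$. The first is restriction. It is a weak equivalence because it is pulled back from $\mathrm{Map}([0,1],E_i)\to\mathrm{Map}([0,1]\setminus U_i,E_i)$, a fibration between contractible spaces. The second sends $y$ to the locally constant pointed map that has value $y_s$ on the component of $[0,1]\setminus U_i$ immediately to the left of $s\in\pi_0U_i$. It is an equivalence because these components are contractible. By~\eqref{functor}, both maps commute with enlarging $U_i$, and the lemma follows.
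\end{proof}

From now on $Y_i$ is replaced by its singular set, and $P_K$ by the Bousfield--Kan model of this homotopy colimit. An $n$-simplex of $P_K$ is then a chain $U^0\le\cdots\le U^n$ in $\U_K$ together with an $n$-simplex of $\prod_iY_i^{\pi_0U_i^0}$.

For $\alpha\in\mathbb{Z}_{\ge0}^m$ put $Y^\alpha=\prod Y_i^{\alpha_i}$ and $Y^{\wedge\alpha}=\bigwedge Y_i^{\wedge\alpha_i}$, where an empty smash product is $S^0$. Define
\[
 C_K(\alpha)=\hocolim_{U\in\U_K}\prod_{i=1}^m\Ord([\alpha_i],\pi_0U_i).
\]
Its simplices are pairs $(U^\bullet,\phi)$, where $U^\bullet$ is a chain and $\phi=(\phi_i\colon[\alpha_i]\to\pi_0U_i^0)_{i}$. Let $Q_K(\alpha)$ be obtained from $C_K(\alpha)_+$ by collapsing to the basepoint all simplices in which some $\phi_i$ is not injective.

The space $C_K(\alpha)$ is a model for one of the configuration spaces in~\cite{Do}. To describe it, order $N_\alpha=\{(i,j)\mid i\in[m],\ j\in[\alpha_i]\}$ lexicographically and define $c\colon N_\alpha\to[m]$ by $c(i,j)=i$. Let $c^*K=\{\sigma\subseteq N_\alpha\mid c(\sigma)\in K\}$ and
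\[
 D_K(\alpha)=\{t\in D(c^*K)\mid t_{i,1}<\cdots<t_{i,\alpha_i}\text{ for all }i\}.
\]

\begin{lemma}
\label{configuration}
There is a natural equivalence $C_K(\alpha)\simeq D_K(\alpha)$.
\end{lemma}

\begin{proof}
Identify $\mathbb{R}$ with $(0,1)$ by an increasing homeomorphism. For $U\in\U_K$, consider the open set of those $t\in D_K(\alpha)$ with $t_{i,j}\in U_i$ for all $i$ and $j$. Its components are convex and are indexed by $\prod_i\Ord([\alpha_i],\pi_0U_i)$. These open sets satisfy the hypothesis of Lemma~\ref{cover}, by the argument of Lemma~\ref{pathmodel} with $T_i=\{t_{i,1},\ldots,t_{i,\alpha_i}\}$.
\end{proof}

The splitting of $\Sigma(P_K)_+$ rests on the following calculation.

\begin{lemma}
\label{tensor}
Let $Y$ be a pointed set, let $V=\mathbb{Z}[Y]$, and let $\overline V$ be the kernel of the augmentation $V\to\mathbb{Z}$. For every finite totally ordered set $S$, the maps~\eqref{functor} for the inclusions $R\subseteq S$ induce an isomorphism
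\[
 \bigoplus_{R\subseteq S}\overline V^{\otimes R}\longrightarrow V^{\otimes S}=\mathbb{Z}[Y^S].
\]
\end{lemma}

\begin{proof}
Use induction on $|S|$, the case $S=\varnothing$ being trivial. Let $s=\min S$ and $S'=S\setminus\{s\}$. The inclusion $\iota\colon S'\to S$ induces a section of the projection $Y^S\to Y^{S'}$, so
\[
 V^{\otimes S}=\iota_*V^{\otimes S'}\oplus\bigl(\overline V\otimes V^{\otimes S'}\bigr).
\]
By induction, the subsets $R\subseteq S'$ give a decomposition of the first summand. If $R=\{s\}\cup R'$ with $R'\subseteq S'$, then $Y^R\to Y^S$ is the product of $1_Y$ and $Y^{R'}\to Y^{S'}$. So these subsets give a decomposition of the second summand.
\end{proof}

\begin{proposition}
\label{pathsplit}
The inclusion $(P_K)_+\to(P_{K'})_+$ is related by $\sim$ to the wedge, over all $\alpha\in\mathbb{Z}_{\ge0}^m$, of the maps
\[
 q_\alpha\colon Q_K(\alpha)\wedge Y^{\wedge\alpha}\longrightarrow Q_{K'}(\alpha)\wedge Y^{\wedge\alpha}.
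\]
Further, the quotient map $C_K(\alpha)_+\to Q_K(\alpha)$ is $\Sigma$-split for every $K$.
\end{proposition}

\begin{proof}
For $1\le j<\alpha_i$, define an idempotent $r_{i,j}$ on $C_K(\alpha)_+$ by resetting the value $\phi_i(j+1)$ to $\phi_i(j)$. Its image is given by the equation $\phi_i(j)=\phi_i(j+1)$. In lexicographic order these idempotents satisfy the hypothesis of Lemma~\ref{idempotents}, and the quotient is $Q_K(\alpha)$. This proves the last assertion.

On $(C_K(\alpha)\times Y^\alpha)_+$ take the idempotents $r_{i,j}\times1$, followed by those that replace one coordinate of $Y^\alpha$ by the basepoint. The latter commute with all the others. So Lemma~\ref{idempotents} gives a natural map
\[
 s_\alpha\colon\Sigma Q_K(\alpha)\wedge Y^{\wedge\alpha}\longrightarrow\Sigma(C_K(\alpha)\times Y^\alpha)_+,
\]
whose effect in homology is given by a chain map $\bar e_\alpha$. There is also a natural map
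\[
 \theta_\alpha\colon(C_K(\alpha)\times Y^\alpha)_+\longrightarrow(P_K)_+,\qquad
 \theta_\alpha(U^\bullet,\phi,y)=(U^\bullet,\phi_*y).
\]
It suffices to show that the wedge sum of the maps $\Sigma\theta_\alpha\circ s_\alpha$ is a homology isomorphism. We show that $\sum_\alpha\theta_\alpha\bar e_\alpha$ is an isomorphism of reduced, unnormalised chain complexes.

In degree $n$ this map is a direct sum over the chains $U^0\le\cdots\le U^n$. The summand for a fixed chain is a tensor product over $i\in[m]$. To describe the $i$th factor, let $S=\pi_0U_i^0$ and let $V$ be the free abelian group on the $n$-simplices of $Y_i$. The injective maps $\phi_i$, for all values of $\alpha_i$, correspond to the subsets $R\subseteq S$. The operator $\bar e_\alpha$ replaces each coordinate $y$ by $y-\ast\in\overline V$, and replaces $\phi_i$ by the sum of $\phi_i$ and a linear combination of non-injective maps. So the $i$th factor is a map
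\[
 \bigoplus_{R\subseteq S}\overline V^{\otimes R}\longrightarrow V^{\otimes S}.
\]
On the summand indexed by $R$, it differs from the isomorphism of Lemma~\ref{tensor} by terms that factor through $V^{\otimes R'}$ for subsets $R'$ with $|R'|<|R|$. By Lemma~\ref{tensor} applied to $R'$, these terms lie in the images of summands indexed by sets of size less than $|R|$. The map is therefore an isomorphism composed with a unitriangular automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduction}, Proposition~\ref{pathsplit} and Lemma~\ref{closure}, condition (a) holds if and only if every $q_\alpha$ is $\Sigma$-split. If $\alpha$ is the indicator function of $I$, then $Q_K(\alpha)=C_K(\alpha)_+$, and Lemma~\ref{configuration} identifies $q_\alpha$ with $d_I$. So (a) implies (b), and (b) clearly implies (c).

Assume (c). We first show, by induction on $|I|$, that $d_I$ is $\Sigma$-split for every clique $I$ of $K'$. If $|I|=1$ then $d_I$ is the identity, and if $I$ is irreducible then (c) applies. Otherwise $K'_I=K'_{I_1}\ast K'_{I_2}$ for smaller cliques $I_1$ and $I_2$, and $D(K'_I)=D(K'_{I_1})\times D(K'_{I_2})$. Apply $x\mapsto-e^{-x}$ to the coordinates in $I_1$ and $x\mapsto e^x$ to those in $I_2$. This defines a map
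\[
 \mu\colon D(K_{I_1})\times D(K_{I_2})\longrightarrow D(K_I).
\]
Both functions are homotopic to the identity through strictly increasing functions, so $d_I\circ(\mu_+\wedge1)\simeq d_{I_1}\wedge d_{I_2}$. Hence $d_I$ is $\Sigma$-split by Lemma~\ref{closure}.

Next, consider the maps
\[
 w_I\colon W(K_I)\wedge Y^{\wedge I}\longrightarrow W(K'_I)\wedge Y^{\wedge I}.
\]
Proposition~\ref{conesplit}, with the empty relation, gives $d_I\sim\bigvee_\pi\bigwedge_{B\in\pi}w_B$, where $\pi$ runs over all partitions of $I$. One of these summands is $w_I$. So $w_I$ is $\Sigma$-split for every clique $I$ of $K'$.

Finally, consider $q_\alpha$. The map $q_0$ is an equivalence, so let $\alpha\ne0$. Call distinct elements $a,b\in N_\alpha$ \emph{separated} if $c(a)=c(b)$ or $\{c(a),c(b)\}\notin K'$. If $t\in D_{K'}(\alpha)$ and $a,b$ are separated, then $t_a\ne t_b$. The inequalities between separated coordinates of $t$ generate a strict partial order $\prec$ on $N_\alpha$. As $\prec$ runs over the partial orders arising in this way, we have
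\[
 D_{K'}(\alpha)=\coprod_\prec D(c^*K',\prec)\qquad\text{and}\qquad D_{K}(\alpha)=\coprod_\prec D(c^*K,\prec).
\]
A block $B$ of a partition transverse to such a $\prec$ contains no separated pair. So $c$ maps $B$ bijectively onto a clique of $K'$. This bijection preserves the total order, and identifies $(c^*K)_B\subseteq(c^*K')_B$ with $K_{c(B)}\subseteq K'_{c(B)}$. By Lemma~\ref{configuration} and Proposition~\ref{conesplit}, the upper map in the commutative square
\[
\xymatrix{
 C_K(\alpha)_+\wedge Y^{\wedge\alpha}\ar[r]\ar[d]&C_{K'}(\alpha)_+\wedge Y^{\wedge\alpha}\ar[d]\\
 Q_K(\alpha)\wedge Y^{\wedge\alpha}\ar[r]^{q_\alpha}&Q_{K'}(\alpha)\wedge Y^{\wedge\alpha}}
\]
is related by $\sim$ to $\bigvee_\prec\bigvee_\pi\bigwedge_{B\in\pi}w_{c(B)}$. It is therefore $\Sigma$-split. The right vertical map is $\Sigma$-split by Proposition~\ref{pathsplit}. By Lemma~\ref{closure}(a) so is $q_\alpha$, which proves (a).
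\end{proof}

\section{Refinements}
\label{sec:refinements}

Throughout this section $K\subseteq K'$ are complexes on the vertex set $[m]$. We begin by showing that real moment-angle complexes are the universal case. They play a similar role in the work of Iriye and Kishimoto on wedge decompositions~\cite{IK}.

\begin{corollary}
\label{universal}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Omega f$ has a right homotopy inverse for every $\uxa$;
\item[(b)] $\Omega\R_K\to\Omega\R_{K'}$ has a right homotopy inverse;
\item[(c)] $\Omega\R_{K_I}\to\Omega\R_{K'_I}$ has a right homotopy inverse for every irreducible clique $I$ of $K'$;
\item[(d)] $D(K_I)_+\to D(K'_I)_+$ is $\Sigma$-split for every irreducible clique $I$ of $K'$.
\end{itemize}
\end{corollary}

\begin{proof}
For the pair $(D^1,S^0)$ we have $Y_i\simeq S^0$. So Theorem~\ref{main}, applied to $K\subseteq K'$ and to each $K_I\subseteq K'_I$, shows that (b) and (c) are both equivalent to (d). Smashing with $Y^{\wedge I}$ shows that (d) implies (a), and (b) is a special case of (a).
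\end{proof}

\begin{corollary}
\label{stable}
The map $\Omega\Z_K\to\Omega\Z_{K'}$ has a right homotopy inverse if and only if $D(K_I)_+\to D(K'_I)_+$ has a stable right inverse for every irreducible clique $I$ of $K'$. The same holds for $\Omega DJ(K)\to\Omega DJ(K')$.
\end{corollary}

\begin{proof}
In both cases $Y_i\simeq S^1$, so $\Sigma d_I$ is the $(|I|+1)$-fold suspension of the map in the statement. By Proposition~\ref{conesplit}, $D(K'_I)$ is equivalent to a complex of dimension less than $|I|$. By the Freudenthal suspension theorem, $\Sigma d_I$ then has a right homotopy inverse if and only if it has a stable one.
\end{proof}

Missing faces give a simple necessary condition. It shows exactly how far the flag hypothesis can be relaxed when $K$ is discrete. Write $\partial\tau$ for the complex of proper subsets of $\tau$.

\begin{corollary}
\label{necessary}
Let $\tau$ range over the missing faces of $K'$ with $|\tau|\ge3$. If $\Omega f$ has a right homotopy inverse, then for each $\tau$ either $\partial\tau\subseteq K$ or $Y^{\wedge\tau}$ is acyclic. If $K$ consists of $m$ disjoint points, then $\Omega f$ has a right homotopy inverse if and only if every $Y^{\wedge\tau}$ is acyclic.
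\end{corollary}

\begin{proof}
The complex $\Pi(K'_\tau)$ is the boundary sphere $S^{|\tau|-2}$ of the permutohedron. If $\partial\tau\not\subseteq K$, then $\Pi(K_\tau)$ is a proper subcomplex, so its inclusion is null homotopic. Hence $d_\tau$ followed by the projection to $S^{|\tau|-2}\wedge Y^{\wedge\tau}$ is null homotopic. If $\Omega f$ has a right homotopy inverse, this composite is also onto in homology, by Theorem~\ref{main}. So $Y^{\wedge\tau}$ is acyclic.

Conversely, every irreducible clique $I$ contains some $\tau$. If all the $Y^{\wedge\tau}$ are acyclic, then the target of $\Sigma d_I$ is contractible and Theorem~\ref{main} applies.
\end{proof}

For the next two results, recall the cellular chains of a real moment-angle complex. The chains of $D^1=[0,1]$ have a basis consisting of the vertex $[0]$, the difference $x=[1]-[0]$, and the edge $u$, with $\partial u=x$. For a complex $M$, the chains of $\R_M$ then have a basis of products $u^\sigma x^{J\setminus\sigma}$, where $\sigma\in M$ and $\sigma\subseteq J$. For fixed $J$ these span a shifted copy of the augmented chain complex of $M_J$. Thus
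\begin{equation}
\label{hochster}
 \widetilde H_j(\R_M)\cong\bigoplus_{J\ne\varnothing}\widetilde H_{j-1}(M_J),
\end{equation}
and similarly in cohomology. Also, if $I$ is a clique of $K'$, then $\R_{K'_I}$ contains the $2$-skeleton of the cube $[0,1]^I$ and so is simply connected.

\begin{theorem}
\label{skeleta}
Let $d\ge0$. Suppose that $H^j(K'_J)=0$ for all $j>d$ whenever $J$ is contained in an irreducible clique of $K'$. If $K$ contains the $d$-skeleton of $K'$, then $\Omega f$ has a right homotopy inverse for every $\uxa$.
\end{theorem}

\begin{proof}
Let $I$ be an irreducible clique. By~\eqref{hochster}, the cohomology of the finite simply connected complex $\R_{K'_I}$ vanishes above degree $d+1$. So its homology vanishes above degree $d+1$ and is free in that degree. By~\cite[Proposition~4C.1]{H} there is a homotopy equivalence $T\to\R_{K'_I}$ with $\dim T\le d+1$. By cellular approximation it factors through the $(d+1)$-skeleton of $\R_{K'_I}$, which lies in $\R_{K_I}$. Hence $\R_{K_I}\to\R_{K'_I}$ has a right homotopy inverse, and Corollary~\ref{universal} applies.
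\end{proof}

The case $d=0$ is the theorem of Panov and Theriault. For $d\ge1$ the $d$-skeleton cannot in general be replaced by the $(d-1)$-skeleton, as Corollary~\ref{necessary} shows for $K'=\partial\Delta^{d+1}$.

The next hypothesis is a version of the homology missing face condition studied in~\cite{AB,SV2}.

\begin{theorem}
\label{missingfaces}
Suppose that, for every nonempty $J$ contained in an irreducible clique of $K'$, the group $\widetilde H_*(K'_J)$ is free and is generated by the classes of the spheres $\partial\tau$ for missing faces $\tau\subseteq J$ of $K'$. Then $\Omega f$ has a right homotopy inverse for every $\uxa$ if and only if every missing face of $K'$ with at least three vertices is a missing face of $K$.
\end{theorem}

\begin{proof}
The condition is necessary by Corollary~\ref{necessary}. Assume that it holds, and let $I$ be an irreducible clique. A missing face $\tau\subseteq J\subseteq I$ has at least three vertices, so $\partial\tau\subseteq K$. Under~\eqref{hochster}, its class in $\widetilde H_*(K'_J)$ corresponds to the cycle $\partial(u^\tau x^{J\setminus\tau})$. This is a signed sum of boundaries of faces of $[0,1]^I$ parallel to $[0,1]^\tau$. Each of these boundaries is a sphere of dimension at least two in the connected space $\R_{K_I}$.

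So $\widetilde H_*(\R_{K'_I})$ is free, and each of its homogeneous elements comes from $\pi_*(\R_{K_I})$. Choosing a basis gives a map from a wedge of simply connected spheres to $\R_{K_I}$ whose composite into $\R_{K'_I}$ is a homology isomorphism, and hence a homotopy equivalence. Now apply Corollary~\ref{universal}.
\end{proof}

The hypothesis holds if $K'$ is a skeleton of a flag complex, because its cliques then span skeleta of simplices. For example, if $K'$ is a graph, then $\Omega f$ has a right homotopy inverse for all pairs exactly when the subgraph $K$ contains every $3$-cycle of $K'$.

\section{Homotopy theoretic obstructions}
\label{sec:obstructions}

We finish by showing that the conditions in Corollaries~\ref{universal} and~\ref{stable} are different, and that neither is detected by homology. The idea of building an essential map of spheres into a simplicial complex was used for another problem by Iriye and Yano~\cite{IY}. The passage from $M$ to $K$ below, which adds one new vertex to every missing face, appears in~\cite{Do}.

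\begin{theorem}
\label{examples}
Let $\xi\in\pi_b(S^a)$, where $b>a\ge2$. There are simplicial complexes $K\subseteq K'$ on the same vertex set, differing by one simplex, such that:
\begin{itemize}
\item[(a)] $\Omega\Z_K\to\Omega\Z_{K'}$ is onto in homology with coefficients in any field;
\item[(b)] $\Omega\Z_K\to\Omega\Z_{K'}$ has a right homotopy inverse if and only if $\xi$ is stably trivial;
\item[(c)] $\Omega\R_K\to\Omega\R_{K'}$ has a right homotopy inverse if and only if $\Sigma^2\xi=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\sigma$ be a set with $a+2$ elements, and represent $\xi$ by a simplicial map to $\partial\sigma$. Its simplicial mapping cone~\cite[Section~2.C]{H} is a complex $M\supseteq\partial\sigma$, on a vertex set $[n]$, with
\[
 (|M|,|\partial\sigma|)\simeq(S^a\cup_\xi e^{b+1},S^a).
\]
Since $\partial\sigma$ is nonzero in homology, $\sigma\notin M$. Put $M'=M\cup\{\sigma\}$. Let $\Delta$ be the full simplex on $[n]$, and define
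\[
 K=\Delta\cup(M\ast\{n+1\}),\qquad K'=\Delta\cup(M'\ast\{n+1\}).
\]

For $k\in\{0,1\}$ we have
\[
 (D^{k+1},S^k)^K=\bigl((D^{k+1})^n\times S^k\bigr)\cup\bigl((D^{k+1},S^k)^M\times D^{k+1}\bigr).
\]
This is equivalent, naturally in $M$, to the join of $(D^{k+1},S^k)^M$ and $S^k$. The splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} states that
\[
 \Sigma(D^{k+1},S^k)^M\simeq\bigvee_{\varnothing\ne J\subseteq[n]}\Sigma^{2+k|J|}|M_J|,
\]
and it is natural in $M$ by~\cite[Section~4]{IK}. So $f\colon(D^{k+1},S^k)^K\to(D^{k+1},S^k)^{K'}$ is identified with the wedge of the maps $\Sigma^{r(J)}j_J$, where $j_J\colon|M_J|\to|M'_J|$ is the inclusion and $r(J)=2+k(|J|+1)$.

The target of $f$ is a suspension, so its evaluation map has a section. Therefore $\Omega f$ has a right homotopy inverse if and only if $f$ has one; see~\cite[Lemma~6.1]{PT}. This holds if and only if every $\Sigma^{r(J)}j_J$ has one.

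If $\sigma\not\subseteq J$ then $j_J$ is the identity. If $\sigma\subseteq J$ there is a homotopy cofibration
\[
 S^a\xrightarrow{\ i_J\ }|M_J|\xrightarrow{\ j_J\ }|M'_J|.
\]
The map $i_{[n]}$ factors through $i_J$ and is injective in homology with any coefficients. So $i_J$ is injective and $j_J$ is onto in homology. Part (a) follows from the Bott--Samelson theorem.

For $r\ge2$, the map $\Sigma^rj_J$ has a right homotopy inverse if and only if $\Sigma^ri_J$ has a left homotopy inverse, since either one splits the suspended cofibration. The map $\Sigma^ri_{[n]}$ has a left homotopy inverse exactly when $\Sigma^r\xi=0$, and such an inverse restricts to one for each $\Sigma^ri_J$. When $k=0$ every $r(J)$ equals $2$, which proves (c).

When $k=1$, the summand $J=[n]$ shows that the condition in (b) is necessary. Conversely, if $\xi$ is stably trivial then every $i_J$ has a stable left inverse. Since $r(J)=|J|+3>\dim M_J$, the Freudenthal suspension theorem realises it as a left homotopy inverse for $\Sigma^{r(J)}i_J$. This proves (b).
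\end{proof}

Taking $\xi$ to be the Hopf map $S^3\to S^2$ gives a map $\Omega\Z_K\to\Omega\Z_{K'}$ that is onto in homology over every field but has no right homotopy inverse. The composite $\xi=\sigma_8\circ\nu_{15}\in\pi_{18}(S^8)$ is stably trivial and has nonzero double suspension~\cite[Chapter~VII]{T}. It gives an inclusion for which $\Omega f$ has a right homotopy inverse for moment-angle complexes but not for real moment-angle complexes. So $\R_K$ cannot be replaced by $\Z_K$ in Corollary~\ref{universal}, and the single suspension in Theorem~\ref{main} cannot be replaced by stabilisation.

\end{document}
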